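\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\HH}{\mathcal{HH}_\bullet}
\newcommand{\HP}{\mathcal{HP}_\bullet}
\newcommand{\ST}{\mathcal{S}t}
\newcommand{\dR}{\mathrm{dR}}
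\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Lace}{Lace}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Existence and uniqueness of D-modules of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In characteristic zero, the periodic cyclic homology of an algebra does not see nilpotent thickenings \cite{Go}.
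For a family of algebras this rigidity takes the form of Getzler's Gauss--Manin connection \cite{Ge}.
Iwanari \cite[Theorem 8.6]{I1} carried the connection over to higher categories.
He showed that if $S$ is a smooth scheme of finite type over a field $k$ of characteristic zero and $\cC$ is a stable $\infty$-category over $S$, then $\HP(\cC/S)$ underlies a $2$-periodic $D$-module.
In this paper we determine the bases over which such a structure exists, and the extent to which functoriality forces it.

Let $S$ be a derived scheme almost of finite type over $k$.
By a \emph{connection} we mean a lift of the functor $\cC\mapsto\HP(\cC/S)$ from quasi-coherent complexes to crystals, together with a lift of the unit section of $\HP(S/S)$ to a flat section.
We impose no multiplicativity, no continuity and no compatibility with change of base.
Connections form a space $\Conn(S)$.
The functor $\HP(-/S)$ factors through $S^1$-equivariant complexes on the free loop space $LS$.
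The connections which are defined $k$-linearly on the latter category, as is the one in \cite{I1}, form a space $\Conn_k(S)$; see Definition~\ref{conn}.
We call $S$ \emph{bounded} if it is eventually coconnective.
Our results are as follows.

\begin{enumerate}
\item[(a)] \emph{A connection exists if and only if $S$ is bounded} (Theorem~\ref{main}).
In particular it exists on every ordinary scheme of finite type, however singular or nonreduced.
The resulting crystal is $2$-periodic and commutes with finite base change, so its fiber at any closed point is the periodic cyclic homology of the fiber of $\cC$ (Theorem~\ref{basechange}).

\item[(b)] \emph{For bounded $S$ the space $\Conn_k(S)$ is contractible. If $k$ has finite transcendence degree over $\QQ$, then so is $\Conn(S)$} (Theorem~\ref{main}).
The last hypothesis is necessary: for every other $k$ the space $\Conn(\PP^1_k)$ is disconnected (Proposition~\ref{exotic}).

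\item[(c)] \emph{For every $k$ and every smooth $k$-algebra $A$, the ring of all natural $k$-linear endomorphisms of $\cC\mapsto\pi_0\HP(\cC/A)$ is the ring $D_{A/k}$ of differential operators} (Theorem~\ref{operations}).
Thus the connection on this homology group is unique over every field, and the group admits no further natural operations.
\end{enumerate}

The proofs rest on two ingredients.

\vspace{2mm}

(I) {\it Loop spaces as localizations.}
We invert those functors between stable $\infty$-categories over $S$ which induce equivalences on Hochschild homology over $\QQ$, locally on $S$.
The result is exactly $\QC(LS)^{S^1}$, with $LS$ formed over $\QQ$ (Theorem~\ref{localization}).
Every natural construction on $\HP(-/S)$ therefore takes place on the loop space.
This matters because $\HP(-/S)$ does not preserve filtered colimits, so that it cannot be recovered from a set of finitely presented categories.

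\vspace{2mm}

(II) {\it Rigidity of the Tate construction.}
On the loop space, a natural $\cO_S$-linear map from $\HP$ to a twist of $\HP$ is determined by its value on the unit (Proposition~\ref{rigid}).
Differential operators are built by colimits from such twists.
It follows that $\HP$ is a Bousfield localization of the constant crystal generated by its unit.
This gives existence and uniqueness at the same time.

\vspace{2mm}

{\it Related works.}
Both \cite{I1} and Hoyois--Safronov--Scherotzke--Sibilla \cite{HSSS} produce crystals through the correspondence between loop spaces and $D$-modules of Ben-Zvi--Nadler \cite{BN} and Preygel \cite{Pr}.
Their constructions make sense for singular $S$, but in \cite{I1} the crystal is identified with $\HP(\cC/S)$ only for smooth $S$.
We use the extension of Hochschild homology to $LS$ from \cite{I1}, but not that correspondence.
Particular constructions of the connection are compared in \cite{I2} and \cite{PVV}.
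The functoriality of Getzler's formula is treated by Sheridan \cite{Sh}.

The method of (I) follows Ramzi--Sosnilo--Winges \cite{RSW}.
The use of the Dundas--McCarthy theorem to find the natural operations on Hochschild homology itself is due to Ramzi \cite{Ra} and, independently, Efimov.
Our generators were suggested by Efimov's corepresentability theorem for $\mathrm{TR}$ \cite{Ef}.
In (II), the idea of transporting Hochschild homology along a thickening modulo induced $S^1$-modules comes from Petrov--Vologodsky \cite{PV}.
The vanishing in positive weights on which it rests goes back to \cite{Go}.

\vspace{2mm}

{\it Organization.}
Sections 2 and 3 fix notation and state the results that we quote.
Section 4 carries out (I) and Section 5 proves the rigidity needed for (II); neither depends on the other.
In Section 6 we prove the main theorem.
Section 7 deals with natural operations and with fields of infinite transcendence degree.

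\section{Notation and Convention}

We use the $\infty$-categorical language of \cite{HA}, and homological grading.

\begin{itemize}
\item $k$ is a field of characteristic zero, and $k_0\subset k$ is a subfield.
Only the cases $k_0=k$ and $k_0=\QQ$ will be needed.

\item Derived schemes are quasi-compact and, as in \cite{I1}, have affine diagonal.
A derived scheme is \emph{bounded} if $\pi_i\cO=0$ for $i\gg0$.

\item $\ST$ is the $\infty$-category of small idempotent-complete stable $\infty$-categories, and $\ST_S=\Mod_{\Perf(S)}(\ST)$.
By \cite[10.2.0.2, 10.3.2.1]{SAG} this agrees with the definition by gluing in \cite{I1}.

\item $\map(-,-)$ denotes a mapping spectrum.
A subcategory is \emph{localizing} if it is stable and closed under colimits.
\end{itemize}

{\it Circle actions.}
Let $t\in\pi_{-2}(\QQ^{hS^1})$ be the standard generator.
It gives a natural morphism $t:M\to M[2]$ for every $S^1$-equivariant object $M$.
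For $M\in\QC(S)^{S^1}$ we put $M^{tS^1}=M^{hS^1}[t^{-1}]$, where the limit and the colimit are formed in $\QC(S)$.
Since a pushforward $f_*$ preserves limits and colimits, it commutes with $(-)^{tS^1}$.
So does tensoring with a perfect complex.
We define
\[
\HP(\cC/S)=\HH(\cC/S)^{tS^1}.
\]
For smooth $S$ this is the definition in \cite[Section 8.2]{I1}.

Let $R$ be a commutative $\QQ$-algebra.
An object of $\Mod_R^{S^1}$ is \emph{negligible} if it lies in the thick subcategory generated by the induced modules $S^1_+\otimes N$, $N\in\Mod_R$.
Negligible objects form a tensor ideal, and $(-)^{tS^1}$ vanishes on them.

\section{Preliminaries}

\subsection{Hochschild homology on the loop space}\label{loops}

Let $S$ be a derived scheme over $k_0$ and let $LS$ be its free loop space over $k_0$.
Let $\iota:S\to LS$ be the inclusion of the constant loops, and let $p:LS\to S$ be the projection.
Put $\cQ=\cQ(S/k_0)=\QC(LS)^{S^1}$.
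If $S=\Spec A$, this is the $\infty$-category of equivariant modules over $H=\HH(A/k_0)$.
By \cite[Theorem 4.27, Remarks 4.23 and 4.28]{I1} there is a functor
\[
\sH:\ST_S\to\cQ,\qquad \sH(\cC)(U)=\HH(\cC|_U/k_0)\quad(U\subset S\text{ affine open}),
\]
with $\iota^*\sH(\cC)\simeq\HH(\cC/S)$, which sends exact sequences to cofiber sequences.
It preserves filtered colimits and sends $\Perf(S)$ to $\cO_{LS}$.
For $\cD\in\ST$ it satisfies
\begin{equation}\label{kunneth}
\sH(\cD\otimes\cC)\simeq\THH(\cD)\otimes\sH(\cC).
\end{equation}
For $N\in\QC(S)$ we define functors $\cQ\to\QC(S)$ by
\[
F_N(X)=(N\otimes\iota^*X)^{tS^1},\qquad F=F_{\cO_S}.
\]
Thus $\HP(-/S)=F\circ\sH$.

For $E\in\Perf(S)$ let $\Lambda E\in\cQ$ be the free equivariant object on $p^*E$.
As $p$ is affine, these objects are compact generators of $\cQ$.
Let $M_E$ be the $\cC$-bimodule $M_E(x,y)=\map(E\otimes x,y)$.
If $k_0=\QQ$, then
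\begin{equation}\label{coeff}
\map(\Lambda E,\sH(\cC))\simeq\THH(\cC,M_E).
\end{equation}
Indeed, for $S=\Spec A$ both sides are $E^\vee\otimes_A\HH(\cC/\QQ)$.
In general the right-hand side is the trace of $E^\vee\otimes-$ on $\Ind(\cC)$.
Resolve $E^\vee$ by a finite \v{C}ech complex.
By cyclicity of the trace, the term attached to an affine open $U$ contributes the corresponding trace for $\cC|_U$, so the affine case applies.

We will also use the Hochschild--Kostant--Rosenberg theorem in the following form \cite{TV}, \cite{BN}.
Let $B$ be a connective commutative algebra over an ordinary commutative $\QQ$-algebra $R$.
Then $\HH(B/R)\simeq\Sym_B(\mathbb{L}_{B/R}[1])$ as a commutative $B$-algebra.
As a mixed complex over $R$ it is the de Rham algebra of a semifree resolution of $B$, the circle acting by the de Rham differential.

\subsection{Crystals}

Let $S$ be almost of finite type over $k$.
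The de Rham prestack is defined on connective $k$-algebras by $S_{\dR}(R)=S((\pi_0R)_{red})$.
Put $\Crys(S)=\QC(S_{\dR})$, and let $\oblv:\Crys(S)\to\QC(S)$ be the pullback.
We take the following facts from \cite[Sections 2 and 3]{GR}.

The functor $\oblv$ is conservative and preserves colimits.
Let $\Upsilon$ be the functor from quasi-coherent to Ind-coherent complexes given by tensoring with the dualizing complex.
It identifies $\Crys(S)$ with the $\infty$-category of right crystals used in \cite{I1}.
If $S$ is bounded, then $\Upsilon_S$ is fully faithful and has a colimit-preserving $\QC(S)$-linear right adjoint $\Xi$.
In this case $\oblv$ has a left adjoint $\ind$ \cite[Lemma 3.4.7]{GR}, and the monad $\Diff=\oblv\circ\ind$ is given by
\begin{equation}\label{monad}
\Diff(M)\simeq\Xi\,\mathrm{pr}_{2*}(\widehat\omega\otimes\mathrm{pr}_1^*M).
\end{equation}
Here $\widehat\omega$ is the dualizing complex of the formal neighborhood of the diagonal, regarded as an Ind-coherent complex on $S\times_kS$.

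\begin{Lemma}\label{cellular}
If $S$ is bounded, $\Diff$ belongs to the localizing subcategory of $k$-linear endofunctors of $\QC(S)$ generated by the functors $E\otimes-$ with $E\in\Perf(S)$.
\end{Lemma}

\begin{proof}
The complex $\widehat\omega$ is supported on the diagonal.
Hence it lies in the localizing subcategory generated by the objects $\Delta_*N$ with $N$ coherent on $S$.
The right-hand side of \eqref{monad} preserves colimits in $\widehat\omega$.
If we replace $\widehat\omega$ by $\Delta_*N$, it becomes $\Xi(N\otimes M)\simeq\Xi(N)\otimes M$.
Finally, $\Xi(N)$ is a colimit of perfect complexes.
\end{proof}

\begin{Definition}\label{conn}
Let $\Conn(S)$ be the space of the following data:
\begin{itemize}
\item a functor $G:\ST_S\to\Crys(S)$,
\item an equivalence $\oblv\circ G\simeq\HP(-/S)$,
\item a lift of the unit $\cO_S\to\cO_S^{tS^1}$ to a morphism $\cO_{S_{\dR}}\to G(\Perf(S))$.
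\end{itemize}
Define $\Conn_{k_0}(S)$ in the same way, with $(\ST_S,\HP(-/S),\Perf(S))$ replaced by $(\cQ(S/k_0),F,\cO_{LS})$, and with the functor and the equivalence required to be $k_0$-linear.
Composition with $\sH$ gives a map $\Conn_{k_0}(S)\to\Conn(S)$.
\end{Definition}

\subsection{Motives and traces}

Let $\mathcal{U}:\ST\to\Mot$ be the universal localizing invariant preserving filtered colimits.
Let $\mathbf{1}=\mathcal{U}(\Sp^\omega)$, and let $K$ denote connective $K$-theory.
For a $\cC$-bimodule $M$, let $\Lace(\cC,M)$ be the stable $\infty$-category of pairs $(x,m)$ with $x\in\cC$ and $m\in\Omega^\infty M(x,x)$.
We need three results.

\begin{itemize}
\item[(M1)] The symmetric monoidal functor $\mathcal{U}$ is the Dwyer--Kan localization of $\ST$ at the functors which it inverts \cite{RSW}.
These are called motivic equivalences.

\item[(M2)] We have $K_n(\cD)=\pi_n\map(\mathbf{1},\mathcal{U}\cD)$ for $n\ge0$.
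If $G:\ST\to\Sp$ is a localizing invariant preserving filtered colimits, a natural transformation $K\to G$ is determined up to homotopy by the image of the sphere in $\pi_0G(\Sp^\omega)$ \cite{BGT}.

\item[(M3)] There is a trace $K(\Lace(\cC,M))\to\THH(\cC,M)$, natural in the pair $(\cC,M)$, which sends $(x,m)$ to the class of $m$.
It identifies $\THH(\cC,M)$ with $\operatorname{colim}_n\Omega^n\wt K(\Lace(\cC,\Sigma^nM))$, where $\wt K$ is the summand complementary to $K(\cC)$.
This is the Dundas--McCarthy theorem \cite{DM}, in the generality proved in \cite{HNS}.
\end{itemize}

\section{Loop spaces as localizations}

In this section $k_0=\QQ$, and $S$ is any derived scheme over $\QQ$.
Let $W$ be the class of morphisms of $\ST_S$ inverted by $\sH$.
Let $\gamma:\ST_S\to\cL=\ST_S[W^{-1}]$ be the Dwyer--Kan localization, formed in a larger universe.

\begin{Theorem}\label{localization}
The functor $h:\cL\to\cQ(S/\QQ)$ induced by $\sH$ is an equivalence.
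\end{Theorem}

The proof needs two lemmas and a construction.

\begin{Lemma}\label{stable}
The $\infty$-category $\cL$ is stable and has small coproducts.
The functor $h$ is exact and conservative, and it preserves coproducts.
\end{Lemma}

\begin{proof}
We argue as in \cite[Section 2]{RSW}.
Call a morphism of $\ST_S$ a cofibration if it is fully faithful.
Colimits in $\ST_S$ are computed in $\ST$.
So a pushout of a cofibration is a cofibration with the same quotient, and $\sH$ preserves such pushouts.

Given $f:\cC\to\cC'$, let $\cC''$ be the $\infty$-category of triples $(c,c',f(c)\to c')$ with $c\in\Ind(\cC)^{\omega_1}$ and $c'\in\cC'$.
The functor $\cC\to\cC''$, $c\mapsto(c,f(c),\mathrm{id})$, is a cofibration.
The projection $\cC''\to\cC'$ is a split quotient with kernel $\Ind(\cC)^{\omega_1}$.
The functor $\sH$ kills this kernel by the Eilenberg swindle.
Thus $f$ is a cofibration followed by a morphism in $W$, and $\ST_S$ is a category of cofibrant objects.

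By \cite[Sections 7.2, 7.5, 7.7]{Ci}, $\cL$ has finite colimits, $\gamma$ preserves the zero object and pushouts along cofibrations, and $h$ preserves finite colimits.
Since $W$ is closed under coproducts, $\cL$ has coproducts and $\gamma$ preserves them; hence so does $h$.
Every morphism of $\cL$ has the form $\gamma(w)^{-1}\gamma(f)$ with $w\in W$, so $h$ is conservative.

By \eqref{kunneth}, each $\cD\in\ST$ defines an endofunctor $\cD\otimes-$ of $\cL$, and motivic equivalences induce equivalences of these endofunctors.
For $\cD=\Sp^{\omega_1}/\Sp^\omega$ we obtain the suspension, because $\cC\to\Sp^{\omega_1}\otimes\cC\to\cD\otimes\cC$ is exact and $\sH$ kills its middle term.
The motive $\mathcal{U}\cD=\Sigma\mathbf{1}$ is invertible.
By (M1) there is a $\cD'$ such that $\cD'\otimes\cD$ is connected to $\Sp^\omega$ by motivic equivalences.
Hence the suspension of $\cL$ is invertible.
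\end{proof}

\begin{Construction}\label{generator}
For $E\in\Perf(S)$, let $\cT_E\in\ST_S$ consist of the compact right modules over the tensor algebra $\bigoplus_{m\ge0}E^{\otimes m}$ in $\QC(S)$.
An $S$-linear functor $\cT_E\to\cC$ is an object $x\in\cC$ with an action of this algebra \cite[4.8.4.1]{HA}, that is, with a map $E\otimes x\to x$.
So these functors form the $\infty$-category $\Lace(\cC,M_E)$.
By \eqref{coeff}, the trace of the identity functor of $\cT_E$ is a morphism
\[
\tau:\Lambda E\to\sH(\cT_E).
\]

The grading of the tensor algebra splits $\sH(\cT_E)$ into summands of weights $m\ge0$.
Over an affine open $\Spec A$, the weight one part of the cyclic bar construction is the free cyclic object on the simplicial Hochschild complex of $A$ with coefficients in $E$.
The latter computes $p^*E$, and $\tau$ is induced by the inclusion of $E$ in its $0$-simplices.
Hence $\tau$ is the inclusion of the summand of weight one.

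Let $\phi$ be the automorphism of $\cT_E$ given by multiplication by $2^m$ on $E^{\otimes m}$.
Then $\phi-2$ acts on the summand of weight $m$ by $2^m-2$, which is invertible unless $m=1$.
In $\cL$ we form the mapping telescope of $\phi-2$, and put
\[
P_E=\operatorname{fib}\bigl(\gamma\cT_E\to\gamma\cT_E[(\phi-2)^{-1}]\bigr).
\]
By Lemma~\ref{stable}, $h$ carries $P_E\to\gamma\cT_E$ to $\tau$.
\end{Construction}

\begin{Lemma}\label{realize}
Let $X\in\cL$ and $E\in\Perf(S)$.
Every morphism $\xi:\Lambda E\to hX$ is of the form $h(f)$ for some $f:Y\to X$ and some equivalence $hY\simeq\Lambda E$.
\end{Lemma}

\begin{proof}
Write $X=\gamma\cC$ and regard $\xi$ as an element of $\pi_0\THH(\cC,M_E)$.
Note that $\Sigma^nM_E=M_{E'}$ for $E'=E[-n]$.
By (M3), for some $n\ge0$ the class $\xi$ is the trace of an element $y\in K_n(\cD)$, where $\cD=\Lace(\cC,M_{E'})$.
Put $\cT=\cT_{E'}$, and let $\mathrm{ev}:\cD\otimes\cT\to\cC$ be the evaluation functor.

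By \eqref{kunneth} and (M1), the functor $\cD'\mapsto\gamma(\cD'\otimes\cT)$ factors as $\beta\circ\mathcal{U}$ with $\beta:\Mot\to\cL$.
The composite $h\beta$ is induced by a localizing invariant, so it is exact.
By Lemma~\ref{stable}, $\beta$ is exact.

Put $G(\cD')=\map(\Lambda E',\sH(\cD'\otimes\cT))$.
We have two natural transformations $K\to G$.
The first is
\[
K(\cD')\to K(\Lace(\cD'\otimes\cT,M_{E'}))\to G(\cD'),
\]
where the left arrow is induced by $d\mapsto(d\otimes-:\cT\to\cD'\otimes\cT)$ and the right arrow is the trace.
The second sends $z\in\map(\mathbf{1},\mathcal{U}\cD')$ to $h\beta(z)\circ\tau$.
Both send the sphere to $\tau$, so they agree by (M2).

The composite $\cD\to\Lace(\cD\otimes\cT,M_{E'})\to\Lace(\cC,M_{E'})$ is the identity.
Hence the naturality of the trace gives $\xi=\sH(\mathrm{ev})\circ h\beta(y)\circ\Sigma^n\tau$.
We can therefore take for $f$ the composite
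\[
\Sigma^nP_{E'}\to\Sigma^n\gamma\cT\xrightarrow{\beta(y)}\gamma(\cD\otimes\cT)\xrightarrow{\gamma(\mathrm{ev})}\gamma\cC.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localization}]
Let $P=P_E$ and $X\in\cL$.
We show that $\pi_0\map(P,X)\to\pi_0\map(hP,hX)$ is bijective.

Given $\xi:hP\to hX$, apply Lemma~\ref{realize} to $(\mathrm{id},\xi):hP\to h(P\oplus X)$.
We obtain $Y\to P\oplus X$, whose first component is an equivalence because $h$ is conservative.
This proves surjectivity.
Next suppose that $f:P\to X$ satisfies $h(f)=0$.
The identity of $hP$ lifts to $h(\operatorname{fib}f)$.
By surjectivity there is a map $P\to\operatorname{fib}f$ whose composite to $P$ is inverted by $h$.
This composite is an equivalence, so $f=0$.

It follows that $\map(X',X)\simeq\map(hX',hX)$ for all $X$, and for all $X'$ in the localizing subcategory $\cL'$ generated by the objects $P_E$.
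Since the objects $\Lambda E$ generate $\cQ$, the restriction of $h$ to $\cL'$ is an equivalence.
For any $X$, choose $X'\in\cL'$ with $hX'\simeq hX$.
This equivalence lifts to a map $X'\to X$, which is an equivalence.
Thus $\cL'=\cL$.
\end{proof}

\section{Rigidity of the Tate construction}

In this section $S$ is bounded and almost of finite type over $k$, and $k$ has finite transcendence degree over $k_0$.

\subsection{}
First let $S=\Spec A$.
Put $A^e=A\otimes_{k_0}A$ and
\[
J=A\otimes_HA\simeq\HH(A/A^e).
\]
This is a commutative algebra in $\Mod_{A^e}^{S^1}$.
For $M\in\Mod_A^{S^1}$ we have $\iota^*\iota_*M=J\otimes_AM$, where $A$ acts on $J$ through the second factor.

\begin{Lemma}\label{negligible}
Let $A^e\to R\to A$ be a factorization of the multiplication, where $R$ is connective and bounded and $\pi_0R\cong\pi_0A$.
Then the cofiber $Q$ of $R\to R\otimes_{A^e}J$ is negligible in $\Mod_R^{S^1}$.
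\end{Lemma}

\begin{proof}
We have $A\otimes_{A^e}J\simeq\HH(B/A)$ with $B=A\otimes_{A^e}A$.
Moreover $B\simeq\Sym_A(L)$ with $L=\mathbb{L}_{A/k_0}[1]$.
The free algebra functor commutes with tensoring by $S^1$.
Hence
\[
A\otimes_RQ\simeq\bigoplus_{m\ge1}\Sym^m_A(S^1_+\otimes L).
\]
In characteristic zero this is a retract of $\bigoplus_{m\ge1}(S^1_+\otimes L)^{\otimes m}$, which is induced.
So $N\otimes_RQ$ is negligible for every $A$-module $N$.
The Postnikov tower exhibits $R$ as a finite extension of such modules.
Therefore $Q=R\otimes_RQ$ is negligible.
\end{proof}

In general the Tate construction commutes with tensoring by perfect complexes only.
The next proposition gives two cases in which more is true.
It is what allows $S$ to be singular.

\begin{Proposition}\label{assembly}
\begin{enumerate}
\item For $M\in\Mod_A^{S^1}$, the natural map
\[
M^{tS^1}\to A\otimes_{A^e}(J\otimes_AM)^{tS^1}
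\]
is an equivalence.
\item For $X\in\cQ$ and a bounded coherent $A$-module $N$, the natural map $N\otimes_AF(X)\to F_N(X)$ is an equivalence.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a map $P=k[x_1,\dots,x_n]\to A$ which is surjective on $\pi_0$, and put $R=A\otimes_PA$.
Since $A$ is bounded, it is perfect over $P$.
Hence $R$ is perfect over $A$ on either side, and Lemma~\ref{negligible} applies to it.

(1) We first claim that
\begin{equation}\label{koszul}
R\otimes_{A^e}(J\otimes_AM)^{tS^1}\simeq(R\otimes_{A^e}J\otimes_AM)^{tS^1}.
\end{equation}
Let $k_1\subset k$ be generated over $k_0$ by a transcendence basis.
Put $P_1=k_1[x_1,\dots,x_n]$ and $R_1=A\otimes_{P_1}A$.
The basis is finite, so $R_1$ is a finite Koszul complex over $A^e$.
Thus \eqref{koszul} holds with $R_1$ in place of $R$.
Now $R$ is obtained from $R_1$ by inverting those idempotents of $k\otimes_{k_1}k$ which map to $1\in k$.
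They are already invertible in $\pi_0(R_1\otimes_{A^e}J)=\pi_0A$.
So they act invertibly on $R_1\otimes_{A^e}J\otimes_AM$ and on its Tate construction.
This proves \eqref{koszul}.

By Lemma~\ref{negligible}, the right-hand side of \eqref{koszul} is $(R\otimes_AM)^{tS^1}\simeq R\otimes_AM^{tS^1}$.
Thus the natural map
\[
R\otimes_AM^{tS^1}\to R\otimes_{A^e}(J\otimes_AM)^{tS^1}
\]
is an equivalence of $R$-modules.
Base change along $R\to A$ gives (1).

(2) For $N'\in\Mod_R$ and $Y\in\Mod_R^{S^1}$, consider the map
\[
a(Y):N'\otimes_RY^{tS^1}\to(N'\otimes_RY)^{tS^1}.
\]
A morphism $Y\to Y'$ with negligible cofiber identifies $a(Y)$ with $a(Y')$.
Let $X_1,X_2$ be the base changes of $\iota^*X$ along the two maps $A\to R$, and put $C=R\otimes_{A^e}J$.
The two maps $H\to A\to J$ agree by the definition of $J$.
Hence $C\otimes_RX_1\simeq C\otimes_HX\simeq C\otimes_RX_2$.
By Lemma~\ref{negligible}, $a(X_1)$ is an equivalence if and only if $a(X_2)$ is.

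Since $R$ is perfect over $A$, the map $a(X_i)$ is the map in (2) for the restriction of $N'$ along the $i$-th map $A\to R$.
Take $N'=N\otimes_PA$.
Its second restriction is perfect, because $N$ is perfect over $P$.
So (2) holds for its first restriction $N\otimes_AR$.
The maps $A\to R\to A$ exhibit $N$ as a retract of $N\otimes_AR$, and (2) follows.
\end{proof}

\subsection{}
We return to general $S$.

\begin{Construction}\label{unit}
Let $\cE$ be the $\infty$-category of $k_0$-linear exact functors $\cQ\to\QC(S)$ which preserve $\omega_1$-filtered colimits.
It is stable and presentable.
It contains every $F_N$, since $(-)^{hS^1}$ is a countable limit.
Define $u\in\cE$ by
\[
u(X)=\cO_S\otimes_{k_0}\map_{\cQ}(\cO_{LS},X).
\]
By the Yoneda lemma, $\map(u,G)\simeq\Gamma(S,G(\cO_{LS}))$ for $G\in\cE$.
Let $e:u\to F$ correspond to the unit, and let $Z$ be the cofiber of $e$.
These definitions make sense for any subfield $k_0$.
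\end{Construction}

\begin{Proposition}\label{rigid}
For all $E\in\Perf(S)$ and $N\in\QC(S)$ we have $\map_{\cE}(E\otimes Z,F_N)=0$.
\end{Proposition}

\begin{proof}
Since $E^\vee\otimes F_N\simeq F_{E^\vee\otimes N}$, we may assume that $E=\cO_S$.
Using a finite \v{C}ech resolution, we may assume that $N=j_*N'$ for an affine open $j:U\to S$.
Write $j$ also for $LU\to LS$.
Then $F_N\simeq j_*\circ F_{N'}\circ j^*$, so
\[
\map(Z,F_N)\simeq\map(j^*\circ Z\circ j_*,F_{N'}).
\]
The functor $j_*$ commutes with $\iota^*$ and with $(-)^{tS^1}$, and $j^*j_*\simeq\mathrm{id}$.
Hence $j^*\circ Z\circ j_*$ is the functor $Z$ for $U$.
We are reduced to the case $S=\Spec A$.

Now $F_N=G\circ\iota^*$, where $G:\Mod_A^{S^1}\to\Mod_A$ is the $A$-linear functor $G(M)=(N\otimes_AM)^{tS^1}$.
By adjunction $\map(Z,F_N)\simeq\map(Z\circ\iota_*,G)$.
Explicitly, $Z(\iota_*M)$ is the cofiber of
\[
A\otimes_{k_0}M^{hS^1}\to(J\otimes_AM)^{tS^1}.
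\]
A $k_0$-linear exact functor from an $A$-linear stable $\infty$-category to $\Mod_A$ is the same as an $A$-linear exact functor to $\Mod_{A^e}$, the second factor acting through the source.
Under this identification $G$ factors through the restriction functor $\Mod_A\to\Mod_{A^e}$.
Therefore $\map(Z\circ\iota_*,G)$ is the spectrum of $A$-linear natural transformations
\[
A\otimes_{A^e}Z(\iota_*M)\to G(M).
\]
By Proposition~\ref{assembly} (1), the source is the cofiber of $M^{hS^1}\to M^{tS^1}$.

The functor $(-)^{tS^1}$ is the telescope of $t$ on $(-)^{hS^1}$.
A natural transformation commutes with the natural morphism $t:M\to M[2]$.
So on $\map((-)^{hS^1},G)$, precomposition with $t$ agrees with postcomposition with $G(t)$, which is an equivalence.
Thus $\map((-)^{tS^1},G)\simeq\map((-)^{hS^1},G)$, as required.
\end{proof}

\section{D-modules}

\subsection{}
We can now prove the main theorem.

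\begin{Theorem}\label{main}
Let $S$ be a derived scheme almost of finite type over $k$.
\begin{enumerate}
\item If $S$ is bounded, then $\Conn_k(S)$ is contractible.
The resulting lift of $\HP(-/S)$ is promoted to a functor
\[
\Omega_S:\ST_S\to\Crys(S)\otimes_k\Mod_{k[t,t^{-1}]}
\]
lying over $\HP(-/S)$ with its usual periodicity.
\item If $S$ is bounded and $k$ has finite transcendence degree over $\QQ$, then $\Conn(S)$ is contractible.
\item If $S$ is not bounded, then no functor $\ST_S\to\Crys(S)$ lifts $\HP(-/S)$.
\end{enumerate}
\end{Theorem}

\begin{Construction}\label{fiber}
Define $\wt\cE$ and $\wt u\in\wt\cE$ as in Construction~\ref{unit}, with $\Crys(S)$ and $\cO_{S_{\dR}}$ in place of $\QC(S)$ and $\cO_S$.
The functor $\oblv$ is conservative and preserves colimits.
So every lift of $F$ is exact and preserves $\omega_1$-filtered colimits.
By the Yoneda lemma, $\Conn_{k_0}(S)$ is the fiber over $e$ of
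\[
\oblv:\wt\cE_{\wt u/}\to\cE_{u/}.
\]

For the same reason, every lift of $\HP(-/S)$ inverts $W$.
An exact functor between rational stable $\infty$-categories is $\QQ$-linear in a unique way.
Hence Theorem~\ref{localization} gives
\[
\Conn(S)\simeq\Conn_{\QQ}(S)
\]
for every $k$.
\end{Construction}

\begin{proof}[Proof of Theorem~\ref{main} (1) and (2)]
We show that $\Conn_{k_0}(S)$ is contractible whenever $k$ has finite transcendence degree over $k_0$.
Let $\cN\subset\cE$ be the localizing subcategory generated by the objects $E\otimes Z$ with $E\in\Perf(S)$.
Let $\wt\cN\subset\wt\cE$ be the localizing subcategory generated by the objects $\ind(E\otimes Z)$.
We have three facts.
\begin{itemize}
\item $\oblv(\wt\cN)\subset\cN$, by Lemma~\ref{cellular}.
\item $G\in\wt\cN^\perp$ if and only if $\oblv G\in\cN^\perp$, by adjunction.
\item $F\in\cN^\perp$, by Proposition~\ref{rigid}.
\end{itemize}
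As $Z\in\cN$, the last fact says that $e:u\to F$ is the Bousfield localization of $u$ away from $\cN$.

Let $\wt e:\wt u\to\wt F$ be the Bousfield localization of $\wt u$ away from $\wt\cN$.
By the first two facts, $\oblv(\wt e)$ has its cofiber in $\cN$ and its target in $\cN^\perp$.
So it is equivalent to $e$, and a lift of $e$ exists.

Let $\wt u\to G$ be any object of $\wt\cE_{\wt u/}$ whose image is equivalent to $e$.
Then $G\in\wt\cN^\perp$, so the space of maps $\wt F\to G$ under $\wt u$ is contractible.
Such a map is an equivalence, since its image under $\oblv$ is a map between two localizations of $u$.
Thus these objects span a contractible space.
The component of $e$ in $\cE_{u/}$ is contractible as well.
Hence the fiber $\Conn_{k_0}(S)$ is contractible.

Taking $k_0=\QQ$ gives (2), by Construction~\ref{fiber}.
Taking $k_0=k$ gives the first assertion of (1).
Apply $\wt F$ to the natural morphism $t:X\to X[2]$.
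We get a map $\wt F\to\wt F[2]$ which lifts the periodicity of $F$, and is therefore an equivalence.
Since $k[t]$ is a free associative algebra, this makes $\wt F$ a module over $k[t,t^{-1}]$.
We put $\Omega_S=\wt F\circ\sH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (3)]
Choose an affine open $j:\Spec A\to S$ with $A$ unbounded.
Put $A_0=\pi_0A$.
Choose a map $P\to A$ from a polynomial $k$-algebra in finitely many variables which is surjective on $\pi_0$, and put $B=A\otimes_PA_0$.
Then $B$ is perfect over $A$, and $\pi_0B=A_0$.

The algebra $B$ is unbounded.
Indeed, let $C$ be the Koszul complex on generators of $\ker(P\to A_0)$.
It has the same support as the perfect $P$-module $A_0$.
By the Hopkins--Neeman theorem \cite{Ne}, it lies in the thick subcategory generated by $A_0$.
If $B$ were bounded, then $A\otimes_PC$ would be bounded, and so would its retract $A$.

Suppose that a lift exists.
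By Theorem~\ref{localization} it descends to a lift of $F$ on $\cQ(S/\QQ)$.
For $V\in\Mod_\QQ^{S^1}$ we have $j^*F(j_*(H\otimes V))\simeq(A\otimes V)^{tS^1}$.
So this module underlies a crystal on $\Spec A$, naturally in $V$.

The map $A\to B$ into the first factor and the map $A\to A_0\to B$ into the second factor agree on $\pi_0$.
They define the same $B$-point of the de Rham prestack.
The crystal structure therefore gives a natural $B$-linear map
\[
\sigma_V:(B\otimes V)^{tS^1}\simeq B\otimes_A(A\otimes V)^{tS^1}\simeq B\otimes_{A_0}A_0\otimes_A(A\otimes V)^{tS^1}\to B\otimes_{A_0}(A_0\otimes V)^{tS^1}.
\]
The second equivalence becomes the identity after base change along $B\to\pi_0B$.
Hence the element $\sigma_\QQ(1)\in\bigoplus_{i\ge0}\pi_{2i}B\cdot t^i$ has constant term $1$.

Choose nonzero classes $b_r\in\pi_{d_r}B$ for $r\ge0$, with $d_r\to\infty$.
Let $V=\bigoplus_r\QQ e_r$, with trivial action and with $e_r$ in degree $2r-d_r$.
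Consider
\[
x=\sum_rt^rb_re_r\in\pi_0(B\otimes V)^{tS^1}.
\]
The $A_0$-module $B$ is a filtered colimit of perfect ones.
So $\sigma_V(x)$ comes from $B'\otimes_{A_0}(A_0\otimes V)^{tS^1}$ for some perfect $A_0$-module $B'$ mapping to $B$.

Now use the naturality of $\sigma$ for the projections $V\to\QQ e_r$ and for $t$.
We find that $t^rb_r\sigma_\QQ(1)$ lies in the image of $(\pi_*B')[t,t^{-1}]$ for every $r$.
Its coefficient of $t^r$ is $b_r$, so $b_r$ lies in the image of $\pi_{d_r}B'$.
This group is zero for large $r$, a contradiction.
\end{proof}

\begin{Remark}
Suppose that $S$ is smooth.
The crystal $\Omega^\circ(\cC)$ of \cite[Theorem 8.6]{I1} is obtained by applying a $k$-linear functor to $\sH(\cC)\in\cQ(S/k)$.
The proof of \cite[Lemma 8.5]{I1} identifies the underlying functor with $F$.
The unit is flat, because the dualizing complex of $LS$ is the $!$-pullback of that of $S_{\dR}$.
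By Theorem~\ref{main} (1), $\Omega^\circ(\cC)$ and $\Omega_S(\cC)$ are canonically equivalent as crystals.
\end{Remark}

\subsection{}
Compatibility with change of base was not part of Definition~\ref{conn}.
It holds automatically.

\begin{Theorem}\label{basechange}
Let $f:T\to S$ be a morphism of bounded derived schemes almost of finite type over $k$.
The base change map $f^*\HP(\cC/S)\to\HP(f^*\cC/T)$ lifts canonically to a natural morphism of crystals $f^*\Omega_S(\cC)\to\Omega_T(f^*\cC)$.
It is an equivalence if $f$ is finite.
\end{Theorem}

\begin{proof}
Take $k_0=k$, and work with functors on $\cQ(S/k)$.
Let $F'$ and $\wt F'$ be the functors $F$ and $\wt F$ for $T$, composed with the pullback to $LT$.
For $E\in\Perf(T)$, the projection formula and Proposition~\ref{rigid} give
\[
\map(E\otimes f^*Z,F')\simeq\map(Z,F_{f_*E^\vee})=0.
\]
By Lemma~\ref{cellular} for $T$, it follows that $\map(\Diff^nf^*Z,F')=0$ for all $n\ge0$.

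Let $\wt Z$ be the cofiber of $\wt e$.
The bar resolution writes $f^*\wt Z$ as a colimit of the objects $\ind\Diff^nf^*Z$.
Hence $\map(f^*\wt Z,\wt F')=0$.
So there is a unique morphism $f^*\wt F\to\wt F'$ preserving the flat units.
Its underlying morphism is the unique one preserving the units, which is the base change map.

If $f$ is finite, then $N=f_*\cO_T$ is bounded and coherent, and $f_*$ is conservative.
So it suffices to show that $N\otimes F(X)\to F_N(X)$ is an equivalence.
Using a finite \v{C}ech resolution of $X$, we may assume that $S$ is affine.
The claim is then Proposition~\ref{assembly} (2).
\end{proof}

\section{Natural operations}

\subsection{}
In this section $k_0=\QQ$, the field $k$ is arbitrary, and $A$ is a smooth $k$-algebra.
We regard $HP_j(\cC)=\pi_j\HP(\cC/A)$ as a functor from $\ST_A$ to abelian groups.
Note that $HP_0(\Perf(A))=A$.
Let $I$ be the kernel of $A^e=A\otimes_\QQ A\to A$.
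Grothendieck's ring of differential operators of finite order is
\[
D_{A/\QQ}=\operatorname{colim}_m\Hom_A(A^e/I^m,A).
\]
Here $A$ acts through the second factor, and $\lambda$ corresponds to the operator $a\mapsto\lambda(a\otimes1)$.

\begin{Theorem}\label{operations}
Evaluation at $\Perf(A)$ identifies the ring of all natural endomorphisms of $HP_0$ with $D_{A/\QQ}$, and the subring of $k$-linear ones with $D_{A/k}$.
Every natural transformation $HP_0\to HP_1$ is zero.
\end{Theorem}

We first describe $J=A\otimes_HA\simeq\HH(A/A^e)$ in this situation.

\begin{Lemma}\label{jets}
Put $V_n=\Sym^n_A\Omega^1_{A/\QQ}$.
\begin{enumerate}
\item The modules $V_n$ are projective.
In $\Mod_A^{S^1}$, the object $J$ is equivalent to $V=\bigoplus_nV_n[2n]$ with the trivial action.
In particular $\pi_0J^{tS^1}=\pi_0J^{hS^1}=\prod_nV_nt^n$.
\item Put $\mathrm{Fil}^m=t^m\pi_{2m}J^{hS^1}=\prod_{n\ge m}V_nt^n$.
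Then $A^e/I^m\to\pi_0J^{hS^1}/\mathrm{Fil}^m$ is an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
The cotangent complex of $A$ over $\QQ$ is $\Omega^1_{A/\QQ}=I/I^2$.
This is an extension of $\Omega^1_{A/k}$ by a free module, so it is projective.
Thus $\mathbb{L}_{A/A^e}=V_1[1]$, and $\pi_*J=\Sym_A(V_1[2])$ is concentrated in even degrees.
The homotopy fixed point spectral sequence degenerates.
So $\pi_{2n}J^{hS^1}\to V_n$ is surjective, and a choice of sections gives (1).

The filtration in (2) is multiplicative, with associated graded ring $\Sym_AV_1$.
If $x\in I$ is the boundary of $\epsilon$ in a semifree resolution of $A$ over $A^e$, then $x$ is homologous to $-t\,d\epsilon$ in $J^{hS^1}$.
Hence $I$ maps to $\mathrm{Fil}^1$, and $I/I^2\to V_1t$ is an isomorphism.
So the composite $\Sym^n(I/I^2)\twoheadrightarrow I^n/I^{n+1}\to V_nt^n$ is an isomorphism for every $n$.
This proves (2).
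\end{proof}

\begin{proof}[Proof of Theorem~\ref{operations}]
By Theorem~\ref{localization} and the adjunction $(\iota^*,\iota_*)$, natural transformations $HP_0\to HP_j$ correspond to natural transformations
\[
\theta_M:\pi_0(J\otimes_AM)^{tS^1}\to\pi_jM^{tS^1},\qquad M\in\Mod_A^{S^1}.
\]
The map $\theta_A$ is $A$-linear, by naturality.
The value of the operation at $\Perf(A)$ is $a\mapsto\theta_A(a\otimes1)$.

\vspace{1mm}

(i) {\it If $\theta_A=0$, then $\theta=0$.}
For even $d$, the powers of $t$ identify $\theta_{A[d]}$ with $\theta_A$.
For odd $d$, the source of $\theta_{A[d]}$ is zero.
Let $X$ be a direct sum of shifts of $A$.
Then $\pi_jX^{tS^1}$ embeds in the product of the corresponding groups for the summands.
Hence $\theta_X=0$.

For general $M$, choose such an $X$ and a map $X\to M$ which is surjective on $\pi_*(-)^{hS^1}$.
It suffices to show that the cokernel $C$ of $\pi_*(V\otimes_AX)^{hS^1}\to\pi_*(V\otimes_AM)^{hS^1}$ vanishes.
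Consider the map
\[
V\otimes_AM^{hS^1}\to(V\otimes_AM)^{hS^1}.
\]
It is an equivalence modulo $t$.
It is injective on homotopy groups, since $V$ is a retract of a sum of shifts of $A$ and we can project to each summand.
So $t$ is surjective on its cokernel.
By the choice of $X$, the module $C$ is a quotient of this cokernel, and so $tC=C$.
On the other hand $C$ is derived $t$-complete, being the cokernel of a map of derived $t$-complete graded modules.
Hence $C=0$.

For $j=1$ the target of $\theta_A$ is zero, so (i) proves the last assertion of the theorem.
From now on $j=0$.

\vspace{1mm}

(ii) {\it The map $\theta_A$ vanishes on some $\mathrm{Fil}^m$.}
Otherwise, for every $r\ge0$ there is $w_r\in\pi_{4r}J^{hS^1}$ with $\theta_A(t^{2r}w_r)\neq0$.
Let $X=\bigoplus_rAe_r$ with $e_r$ in degree $-2r$, and consider
\[
x=\sum_rt^rw_re_r\in\pi_0(J\otimes_AX)^{hS^1}.
\]
The element $\theta_X(x)$ has the form $\sum_ra_rt^{-r}e_r$ with $a_r\in A$.
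It is a Laurent series, so $a_r=0$ for large $r$.
Apply the morphism $X\to A$ which sends $e_r$ to $t^r$ and kills the other generators.
By naturality $a_r=\theta_A(t^{2r}w_r)\ne0$, a contradiction.

\vspace{1mm}

(iii) {\it Every $A$-linear map $\lambda:\prod_{n<m}V_nt^n\to A$ arises as some $\theta_A$.}
Let $\lambda_n:V_n\to A$ be its components.
Then $g=\sum_nt^{m-n}\lambda_n$ is a morphism $J\to A[2m]$ in $\Mod_A^{S^1}$.
Take $\theta_M=t^{-m}\circ(g\otimes M)^{tS^1}$.

\vspace{1mm}

By (i), (ii), (iii) and Lemma~\ref{jets} (2), evaluation at $\Perf(A)$ is an injective ring homomorphism with image $D_{A/\QQ}$.
Scalars act by natural operations.
So an operation commutes with $k$ if and only if its image does, that is, if and only if its image lies in $D_{A/k}$.
\end{proof}

\begin{Corollary}
There is exactly one connection $\nabla:HP_0(\cC)\to\Omega^1_{A/k}\otimes_AHP_0(\cC)$ which is natural in $\cC\in\ST_A$ and satisfies $\nabla(1)=0$ for $\cC=\Perf(A)$.
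It is flat, and it is induced by $\Omega_{\Spec A}$.
\end{Corollary}

\begin{proof}
For a vector field $v$, the natural operation $\nabla_v$ acts on $A$ as $v$.
By Theorem~\ref{operations} this determines it.
Theorem~\ref{main} (1) provides a flat connection with the required properties.
\end{proof}

\subsection{}
Finally we show that the hypothesis on $k$ in Theorem~\ref{main} (2) cannot be removed.
The reason is that a large field has operators which have finite order on each finitely generated subfield but not globally.

\begin{Proposition}\label{exotic}
If $k$ has infinite transcendence degree over $\QQ$, then $\Conn(\PP^1_k)$ is disconnected.
\end{Proposition}

\begin{proof}
(i) We begin with $A=k$.
Put $D=D_{k/\QQ}$, and write $F^0$ for the functor $F$ in this case.
We will construct a nonzero class $\theta\in\pi_{-1}\map_\cE(F^0,F^0)$.

Let $\cR$ be the endomorphism spectrum of $F^0$, regarded as a functor to $\Mod_\QQ$.
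It is a $k^e$-module, and $\map_\cE(F^0,F^0)\simeq\map_{k^e}(k,\cR)$.
The algebra
\[
\cR'=\map_\cQ(k,k)[t^{-1}]\simeq\map_{\Mod_k^{S^1}}(J,k)[t^{-1}]
\]
acts on $F^0(X)=(k\otimes_HX)^{tS^1}$.
By Lemma~\ref{jets} and the proof of Theorem~\ref{operations}, the composite $\pi_0\cR'\to\pi_0\cR\to D$ is an isomorphism.

In the de Rham model $J=\bigoplus_nJ_n$, the complex $J_n$ of $n$-forms has homology only in degree $2n$.
Give $\Hom_k(J_n,k)t^a$ the weight $w=n+a$.
The differential of $\Hom_k(J,k)[[t]]$ preserves weights, and $t$ raises them by one.
The part of weight $w$ is a $k^e$-module with homology only in degree $-2w$.
After inverting $t$, the part of weight zero gives a map of $k^e$-modules $D\to\cR'$ which is an isomorphism on $\pi_0$.

Thus $D$ is a retract of $\tau_{\ge0}\cR$.
Since $\pi_0\map_{k^e}(k,\tau_{<0}\cR)=0$, it follows that
\[
\Ext^1_{k^e}(k,D)\to\pi_{-1}\map_{k^e}(k,\cR')\to\pi_{-1}\map_{k^e}(k,\cR)
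\]
is injective.

Choose distinct elements $y_1,y_2,\dots$ of a transcendence basis of $k$, and let $\partial_n=\partial/\partial y_n$.
Each element of $k$ is killed by almost all $\partial_n$.
So $\Theta=\sum_n\partial_n^n$ is a well-defined endomorphism of $k$, and $a\mapsto[\Theta,a]$ is a derivation $k\to D$.
If it were inner, $\Theta$ would differ from an element of $D$ by an operator commuting with $k$.
Then $\Theta$ would have finite order.
But its $n$-fold commutator with $y_n$ is $\pm n!$ for every $n$.
We thus obtain a nonzero element of $\Ext^1_{k^e}(k,D)$, and we let $\theta$ be its image.

\vspace{1mm}

(ii) Let $S=\PP^1_k$.
On a smooth curve the sheaf of differential operators is freely generated, as an algebra, by the operators of order at most one together with their unit.
So a crystal structure on $M\in\QC(S)$ is the same as a splitting of the first jet sequence $\Omega^1_S\otimes M\to\mathcal{J}^1(M)\to M$.
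The space $\Conn(S)$ is nonempty by Theorem~\ref{main} (1).
By Construction~\ref{fiber} it is therefore equivalent to $\Omega^\infty\map_\cE(Z,\Omega^1_S\otimes F)$.

Put $S_0=\PP^1_\QQ$.
Then $LS=LS_0\times\Spec H$ with $H=\HH(k/\QQ)$.
So $\iota^*$ is restriction along $S_0\to LS_0$ followed by $k\otimes_H-$.
Hence $\cR'$ acts on $F$, regarded as a functor to $\QC(S_0)$.
The class of (i) in $\pi_{-1}\map_{k^e}(k,\cR')$ thus gives $\theta_S\in\pi_{-1}\map_\cE(F,F)$.
It kills the unit, since $\pi_{-1}\Gamma(S,\cO_S^{tS^1})=0$.

Let $c$ generate $H^1(S_0,\Omega^1_{S_0})$.
Then $t^{-1}c\,\theta_S\in\pi_0\map_\cE(F,\Omega^1_S\otimes F)$ lifts to $\pi_0\map_\cE(Z,\Omega^1_S\otimes F)$.
To see that it is nonzero, restrict it to the objects pulled back from $\Spec H$ and take global sections.
We obtain $t^{-1}\theta:F^0\to F^0[-1]$ up to sign, and this is nonzero by (i).
Hence $\pi_0\Conn(S)$ has more than one element.
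\end{proof}

\end{document}
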